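\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ee}{\mathfrak e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{que}[prop]{Question}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exm}[prop]{Example}

\begin{document}

\title[Vector bundles in equivariant Chow cohomology]
{Vector bundles in the equivariant Chow cohomology of toric varieties}
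\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational equivariant Chow cohomology of the toric variety of a fan
$\Sigma\subseteq\Q^d$ defines a reflexive sheaf $\CC^0(\Sigma)$ on $\p^{d-1}$.
Schenck proved that this sheaf is a sum of line bundles if the lower homology
modules of a cellular complex are Cohen--Macaulay of the expected codimension.
We show that for $d\ge4$, once this hypothesis is dropped for a single module,
every vector bundle on $\p^{d-1}$ occurs up to twist as a direct summand, with
$\Sigma$ complete. This is false for $d=3$. We also show that the converse of
Schenck's theorem holds exactly when $d\le3$, and that for $d\ge4$ the lower
homology modules do not determine whether the sheaf splits.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Payne \cite{p}, the equivariant Chow cohomology of a toric
variety $X_\Sigma$ is the ring $C^0(\Sigma)$ of continuous piecewise polynomials
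on the fan $\Sigma\subseteq\Q^d$. We use rational coefficients, so $C^0(\Sigma)$
is a graded module over $S=\Q[x_1,\dots,x_d]$, with associated sheaf
$\CC^0(\Sigma)$ on $\p^{d-1}_\Q$. For a complete simplicial fan, Billera's
identification of $C^0(\Sigma)$ with a face ring \cite{b} shows that this module
is free.

In \cite{s}, Schenck studies nonsimplicial fans through a cellular complex $\CC$
with $H_d(\CC)=C^0(\Sigma)$. He proves:
\begin{enumerate}
\item[(A)] For $i<d$, the module $H_i(\CC)$ has codimension at least $d-i+1$, and
its associated primes of that codimension are linear.
\item[(B)] If every $H_i(\CC)$ with $i<d$ is zero or Cohen--Macaulay of
codimension $d-i+1$, then $C^0(\Sigma)$ is free.
\end{enumerate}
DiPasquale strengthened (A) by showing that all associated primes are linear
\cite{d2}. He also used the spectral sequence behind (B) to bound the projective
dimension of spline modules \cite{d3}, and showed that shellability does not
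imply freeness \cite{d1}. Earlier, Yuzvinsky \cite{y} had described the
projective dimension by sheaf cohomology on a poset. See \cite{lst} for a survey.

These results leave open which bundles can appear in $\CC^0(\Sigma)$ when the
hypothesis of (B) fails, and whether that hypothesis is necessary for freeness.
We answer the first question for $d\ge4$ and the second for all $d$.

\subsection{Main results}

\begin{thm}\label{main}
Let $d\ge4$ and let $\E$ be a vector bundle on $\p^{d-1}_\Q$. For every $t\gg0$
there is a complete fan $\Sigma\subseteq\Q^d$ such that $\Gamma_*(\E)(-t)$ is a
direct summand of the graded $S$-module $C^0(\Sigma)$. The fan can be chosen so
that its nonmaximal cones are simplicial and the hypothesis of {\rm(B)} holds for
all $i\le d-2$.

For $d=3$ there are indecomposable bundles no twist of which is a direct summand
of any $\CC^0(\Sigma)$.
\end{thm}

\begin{thm}\label{converse}
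The converse of {\rm(B)} holds for all fans in $\Q^d$ if and only if $d\le3$. For
each $d\ge4$ there are two fans whose graded modules $H_i(\CC)$ are isomorphic
for all $i<d$, such that $C^0$ is free for one and not for the other.
\end{thm}

Thus for $d\ge4$ no condition on the lower homology modules characterizes
freeness. Proposition~\ref{exact} identifies what the hypothesis of (B) does
characterize. Next, although the associated primes of $H_{d-1}(\CC)$ are linear,
the module can be arbitrarily complicated along them.

\begin{thm}\label{primary}
Let $P=(x_1,\dots,x_c)$ with $4\le c\le d$, and let $L$ be a graded module of
finite length over $S_P^0=\Q[x_1,\dots,x_c]$. For every $t\gg0$ there is a fan in
$\Q^d$ such that $L(-t)\otimes_{S_P^0}S$ is a direct summand of the $P$-torsion
submodule $H^0_P(H_{d-1}(\CC))$.
\end{thm}

\begin{exm}\label{first}
Let $a_0,\dots,a_5$ span the linear forms on $\Q^4$, with
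$a_0+a_1+a_2=a_3+a_4+a_5=0$, and let $\Sigma$ be the normal fan of their convex
hull. Then $C^0(\Sigma)$ is free with generators in degrees $0,\dots,5$, but
$H_2(\CC)\simeq\Q(-1)$ has codimension four rather than three. So the converse of
(B) fails for a projective toric fourfold with six fixed points. The computation
is in Example~\ref{second}.
\end{exm}

Theorem~\ref{main} is analogous to the theorem of Deopurkar and Patel \cite{dp}
that every vector bundle on a curve is, up to twist, the Tschirnhausen bundle of
a finite cover. Here the covers are far more constrained: they are unions of
copies of $\p^{d-1}$, glued along hyperplanes in a pattern that comes from convex
cones. The universality theorems for splines in \cite{mrt} are of a different
kind and concern finite generation over a category of graphs.

\section{Cellular homology}

Our fans are rational, consist of strongly convex cones, and are pure of
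dimension $d$. As in \cite{s} they are \emph{hereditary}: the star of each face
has a connected dual graph. Complete fans are hereditary. The only exceptions to
these conventions are the auxiliary subfans in Section~\ref{fans}. Write
$\Sigma^0_i$ for the set of interior cones of dimension $i$, $f_i^0$ for its size,
$I_\tau$ for the ideal of the span of $\tau$, and $\mm=(x_1,\dots,x_d)$.

\begin{defn}
The complex $\CC$ of \cite{s} has terms
$\CC_i=\bigoplus_{\tau\in\Sigma_i^0}S/I_\tau$ for $1\le i\le d$, with the
cellular differential. For $1\le i<d$ put
$N_i=\coker(\CC_{d-i+1}\to\CC_{d-i})$.
\end{defn}

The exact sequence of Billera and Rose \cite{br} reads
\begin{equation}\label{BR}
0\to C^0(\Sigma)\to S^{f^0_d}\oplus S(-1)^{f^0_{d-1}}\to S^{f^0_{d-1}}\to N_1\to0 .
\end{equation}

\begin{prop}\label{exact}
The hypothesis of {\rm(B)} holds if and only if each $N_i$ is zero or
Cohen--Macaulay of codimension $i+1$. The module $C^0(\Sigma)$ is free if and only
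if this holds for $i=1$. The two conditions agree when $d\le3$.
\end{prop}

\begin{proof}
We have $N_{d-1}=H_1(\CC)$, and for $i\le d-2$ there are exact sequences
\[
0\to H_{d-i}(\CC)\to N_i\to B_i\to0,\qquad
0\to B_i\to\CC_{d-i-1}\to N_{i+1}\to0 .
\]
By (A), both $H_{d-i}(\CC)$ and $N_i$ have dimension at most $d-i-1$. For either
module, the condition in question is therefore that its depth is at least
$d-i-1$. If $N_{i+1}$ satisfies its condition, then $\depth B_i\ge d-i-1$, so
$N_i$ satisfies the condition exactly when $H_{d-i}(\CC)$ does. Descending
induction gives the first claim. The second follows from \eqref{BR} and the
Auslander--Buchsbaum formula. The third holds because the condition on $N_{d-1}$
is automatic.
\end{proof}

\begin{lem}\label{strands}
Suppose that the intersection $\Omega$ of $|\Sigma|$ with the unit sphere is a PL
manifold, possibly with boundary, and that all cones of dimension at most $k$ are
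simplicial, where $k\le d$. Then for $i<k$ the module $H_i(\CC)$ is concentrated
in degree zero and equals $H_{i-1}(\Omega,\partial\Omega;\Q)$.
\end{lem}

\begin{proof}
For $\dim\tau\le k$, use the basis of $S/I_\tau$ consisting of monomials in the
coordinates dual to the rays of $\tau$. Then $\CC_k\to\dots\to\CC_1$ is a direct
sum of complexes, one for each monomial. The monomial $1$ gives the cellular
chains of $(\Omega,\partial\Omega)$. A monomial whose rays span $\sigma\ne0$ gives
the chains on the interior cones containing $\sigma$. These are the reduced
chains of a sphere, or the chains of a ball relative to its boundary, namely the
link of $\sigma$. Before truncation they have homology only in position $d$.
\end{proof}

Our counterexamples come from joins. For a simplicial complex $\Delta$ on a set
$U$, let $A=\Q[y_i:i\in U]$. Let $K(\Delta)$ be the cochain complex with a term
$A/(y_i:i\in F)$ in position $|F|$ for each $F\in\Delta$, including
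$F=\emptyset$. Then
\[
K(\Delta*\Delta')=K(\Delta)\otimes_\Q K(\Delta').
\]
For the full simplex on $U$, the only cohomology is therefore the ideal
$(\prod_{i\in U}y_i)$ in position $0$. For its boundary $\partial U$ there is in
addition a copy of $\Q$ in position $|U|-1$.

\begin{exm}\label{second}
The polytope of Example~\ref{first} has boundary complex
$\Delta=\partial\{0,1,2\}*\partial\{3,4,5\}$. Put
$\theta=y_0+y_1+y_2-y_3-y_4-y_5$. Setting $y_i=u-a_i$ identifies $A/\theta$ with
$S[u]$, and position $k\ge1$ of $K(\Delta)/\theta$ with $\CC_{5-k}$. The form
$\theta$ is regular on each term of $K(\Delta)$. Since $H^3(K(\Delta))=0$ and
$H^4(K(\Delta))=\Q$, we get $H_2(\CC)=\Q(-1)$.

Now regard $u$ as the spline equal to $a_i$ on the $i$th maximal cone. Any two
maximal cones are adjacent. So a spline vanishing on cones $0,\dots,k-1$ is
divisible on cone $k$ by $y_0\cdots y_{k-1}$, and these six products, for
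$0\le k\le5$, form a basis of $C^0(\Sigma)$.
\end{exm}

\begin{proof}[Proof of Theorem~\ref{converse}]
By Proposition~\ref{exact} and (B), it suffices to construct the two fans.

Let $d=4$. Represent each point of $\Q^5/\Q(1,\dots,1)$ by the vector
$(w_0,\dots,w_4)$ with $\min w_i=0$. The cones $\sigma_i=\{w_i=0\}$ form the fan
of $\p^4$, and $p=w_0+w_1+w_2$ and $q=w_3+w_4$ are linear on each of them. Define
fans by their maximal cones:
\[
\Sigma_1:\ \sigma_i\cap\{q\le2p,\ p\le2q\},\qquad
\Sigma_2:\ \sigma_i\cap\{q\le2p\}.
\]
Their supports are the cones over a spherical shell and over a ball. Their
interior cones are cut from the cones $\bigcap_{i\in F}\sigma_i$ and have the
same spans. Here $F$ runs over the nonempty faces of
\[
\Delta_1=\partial\{0,1,2\}*\partial\{3,4\},\qquad
\Delta_2=\partial\{0,1,2\}*\{3,4\},
\]
respectively. Setting $y_i=u-(w_i-w_0)$ identifies $A$ with $S[u]$, and position
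$k\ge1$ of $K(\Delta_j)$ with $\CC_{5-k}$. With $P=(w_1-w_0,w_2-w_0)$ we find
\[
\begin{array}{c|ccc}
 &H_3(\CC)&H_2(\CC)&H_1(\CC)\\ \hline
\Sigma_1&(S/P)(-2)&\Q&0\\
\Sigma_2&(S/P)(-2)&0&0
\end{array}
\]
The dual graph of $\Sigma_1$ is the complete graph minus the edge $\{3,4\}$. As in
Example~\ref{second}, $C^0(\Sigma_1)$ is free. A basis consists of $1$, $y_0$,
$y_0y_1$, and the two splines which equal $y_0y_1y_2$ on cone $3$, respectively
cone $4$, and vanish elsewhere.

The boundary facet $\tau=\sigma_3\cap\{q=2p\}$ of $\Sigma_2$ is simplicial. Choose
a ray $\rho$ interior to $\sigma_3\cap\{q\ge2p\}$. Triangulate $\tau+\rho$ without
subdividing its boundary, in such a way that some maximal cone meets the boundary
only at $0$. Delete that cone and call the resulting fan $\Theta$. By
Lemma~\ref{strands}, $\Theta$ has $H_2=\Q$ and $H_1=H_3=0$. So for $\Theta$ the
sequence $0\to N_1\to\CC_2\to N_2\to0$ is exact and $\Q\subseteq N_2$. It follows
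that $H^1_\mm(N_1(\Theta))\ne0$.

The interior cones of $\Sigma_3=\Sigma_2\cup\Theta$ are those of $\Sigma_2$, those
of $\Theta$, and $\tau$. Hence $\CC(\Sigma_3)$ has the subcomplex $S/I_\tau$ in
position $3$, with quotient $\CC(\Sigma_2)\oplus\CC(\Theta)$. The connecting map
$C^0(\Sigma_2)\oplus C^0(\Theta)\to S/I_\tau$ sends $(1,0)$ to $\pm1$, so it is
onto. Therefore $N_1$ and the lower homology modules of $\Sigma_3$ are the direct
sums of those of $\Sigma_2$ and $\Theta$. Thus $\Sigma_3$ has the same lower
homology as $\Sigma_1$, while $C^0(\Sigma_3)$ is not free by
Proposition~\ref{exact}.

For $d>4$, multiply both fans by an orthant of dimension $d-4$. This tensors the
complexes with a polynomial ring and shifts their indices by $d-4$.
\end{proof}

In dimension three, planarity restricts the possible summands.

\begin{prop}\label{three}
If $d=3$, the restriction of $\CC^0(\Sigma)$ to a general line $\ell\subseteq\p^2$
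is a sum of line bundles $\OO_\ell(-e)$ with $0\le e\le5$. In particular, if
$C^0(\Sigma)$ is free, it is generated in degrees at most five.
\end{prop}

\begin{proof}
Each interior wall $\tau$ spans a line $\overline\tau\subseteq\p^2$. Let $\ell$
differ from these lines and avoid the points where distinct ones meet. A convex
cone has at most one facet in a given plane. So the walls whose lines pass
through a given point of $\ell$ form a matching in the dual graph. Hence
$\OO^{f_3^0}\to\bigoplus_\tau\OO_{\overline\tau}$ is onto near $\ell$, and
$\CC^0(\Sigma)|_\ell$ is the kernel of
$\OO_\ell^{f_3^0}\to\bigoplus_\tau\OO_{\overline\tau\cap\ell}$. This gives
$e\ge0$.

The dual graph is simple and planar, so we can order the maximal cones in such a
way that the $k$th has $b_k\le5$ earlier neighbors. Filter the kernel by
vanishing on the first $k$ cones. By the matching property, the successive
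quotients are the $\OO_\ell(-b_k)$. So $H^1(\CC^0(\Sigma)|_\ell(4))=0$, which
gives $e\le5$.
\end{proof}

\begin{exm}\label{nosummand}
The syzygy bundle of $(x_1,x_2,x_3^8)$ on $\p^2$ has rank two and nonzero $H^1_*$,
so it is indecomposable. On a general line it restricts to
$\OO(-2)\oplus\OO(-8)$. By Proposition~\ref{three}, no twist of it is a direct
summand of any $\CC^0(\Sigma)$. This proves the last sentence of
Theorem~\ref{main}.
\end{exm}

\section{Splines on labelled graphs}\label{graphs}

For a finite graph $G$ whose edges $e$ are labelled by linear forms $l_e$, let
$C^0(G)$ be the module of families $(f_\nu)$ in $S$, indexed by the vertices, with
$f_\nu\equiv f_{\nu'}\pmod{l_e}$ for each edge $e=\nu\nu'$. In this section we
realize a vector bundle as a summand of some $C^0(G)$.

Let $Z=\Gamma_*(\E)$ and $M=\Hom_S(Z,S)$, so that $Z=\Hom_S(M,S)$. After twisting
$\E$, we may assume that $M$ vanishes in negative degrees. The inclusion
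$Z(-t)\to C^0(G)$ will be given by an element of $M$ at each vertex, and the
retraction by an element of $Z$ at each vertex. We first solve the resulting
equations with tensors in $M\otimes_\Q Z$ in place of such pairs, and then turn
the tensors into a graph.

The module $\Ext^1_S(M,M)$ has finite length. Fix $D\ge1$ such that it vanishes in
all degrees $\ge D$. Let $S'$ and $M'$ be second copies of $S$ and $M$, and write
$f'\in S'$ for the copy of $f\in S$. Let $B=S[z,e_{i\mu}]$, where $1\le i\le d$
and $\mu$ runs over the monomials of degree $D+1$ in $S$. Make $B$ an $S'$-algebra
by
\begin{equation}\label{subst}
x_i'=x_iz+\sum_\mu\mu\,e_{i\mu}.
\end{equation}
We use two gradings. The \emph{degree} is the usual one on $S$, $S'$ and $M'$,
with $\deg z=0$ and $\deg e_{i\mu}=-D$. The \emph{weight} is zero on $S$, equals
the degree on $S'$ and $M'$, and is one for $z$ and each $e_{i\mu}$. A subscript
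$(k)$ denotes the part of weight $k$. Setting $z=1$ and $e_{i\mu}=0$ defines maps
$\ev:B\to S$ and $\ev:M'\otimes_{S'}B\to M$.

The first lemma is a version of the usual finite determinacy argument.

\begin{lem}\label{determinacy}
For all $t\gg0$ there is a degree-preserving $S$-linear map
$\gamma:M\to(M'\otimes_{S'}B)_{(t)}$ with $\ev\circ\gamma=\mathrm{id}_M$.
\end{lem}

\begin{proof}
Let $\M=(M'\otimes_{S'}B)/(z-1)$. It is a finitely generated $S[e]$-module, graded
by degree. Let $\ee$ be the ideal generated by the $e_{i\mu}$, so that
$\M/\ee\M=M$. The map $S'[e]\to S[e]$ given by \eqref{subst} with $z=1$ is an
isomorphism modulo every power of $\ee$. Hence $\ee^k\M/\ee^{k+1}\M$ is a direct
sum of copies of $M(kD)$. Since $\Ext^1_S(M,M)_{kD}=0$ for $k\ge1$, the identity of
$M$ lifts to a compatible system of $S$-linear maps $M\to\M/\ee^k\M$.

Take a finite presentation of $M$. Exactness of $\ee$-adic completion shows that
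$\Hom_S(M,\widehat\M)$ is the completion of $\Hom_S(M,\M)$. So some $S$-linear map
$M\to\M$ reduces to the identity modulo $\ee$, and so does its component of
degree zero. Finally, $\M$ is the direct limit of the graded $S$-modules
$(M'\otimes_{S'}B)_{(t)}$ under multiplication by $z$. As $M$ is finitely
presented, the map factors through these modules for all $t\gg0$.
\end{proof}

Fix such a $t\ge1$. Next we find a solution of \eqref{subst} among families of
polynomials subject to congruences. Let $m$ be the dimension of the space
$\mathcal P$ of polynomial functions $S_1\to\Q$ of degree at most $D+1$.

\begin{defn}\label{block}
A \emph{block} consists of linear forms $l_1,\dots,l_{2D},a_1,\dots,a_m$ and a
rational number $\varepsilon\ne0$, such that evaluation at $a_1,\dots,a_m$ is an
isomorphism $\mathcal P\to\Q^m$. Its \emph{labels} at a subset
$c\subseteq\{1,\dots,2D\}$ are the $l_j$ and the forms
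\[
y_i(c)=a_i+\varepsilon\sum_{j\in c}l_j\qquad(1\le i\le m).
\]
We require all labels to be nonzero.
\end{defn}

Given several blocks, number all their forms by $1,\dots,n$, and let $I$ be the
set of indices of the forms $l_j$. A subset $c\subseteq I$ selects a subset in
each block. This gives labels $\lambda_{c,1},\dots,\lambda_{c,n}$, and we write
$Q_c$ for their product. Let $c\triangle j$ be the set obtained from $c$ by adding
or removing $j\in I$. Then
\begin{equation}\label{toggle}
\lambda_{c\triangle j,j}=\lambda_{c,j},\qquad
\lambda_{c\triangle j,k}\equiv\lambda_{c,k}\pmod{\lambda_{c,j}}\quad\text{for all }k.
\end{equation}
For a linear form $l$, let $J(l)$ be the ideal $(l',l)$ of $S'\otimes_\Q S$. Let
$\T$ be the $S'\otimes_\Q S$-module of families $(T_c)_{c\subseteq I}$ in
$S'\otimes_\Q S$ such that
\begin{equation}\label{cong}
T_c-T_{c\triangle j}\in J(\lambda_{c,j})\quad(j\in I),\qquad
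T_c\in J(\lambda_{c,j})\quad(j\notin I).
\end{equation}
For $T\in\T$ define the rational function
$\tr T=\sum_c(-1)^{|c|}\,T_c|_{x'=x}/Q_c$.

\begin{lem}\label{oneblock}
For a single block, $\T$ contains an element $T^1$ of weight zero and degree
$2D+m$, and for each variable $w\in\{z,e_{i\mu}\}$ an element $T^w$ of weight one
and degree $2D+m+\deg w$, such that
\[
x_i'\,T^1=x_iT^z+\sum_\mu\mu\,T^{e_{i\mu}},\qquad
\tr T^1=\tr T^z=1,\qquad \tr T^{e_{i\mu}}=0 .
\]
\end{lem}

\begin{proof}
We multiply families componentwise. Let $u_j(c)=l_j$ if $j\in c$, and $u_j(c)=0$
otherwise. Let $R$ be the graded $S$-algebra generated by the families $u_j$. Put
\[
v=\varepsilon\sum_ju_j,\quad y_i=a_i+v,\quad Y=\prod_iy_i,\quad
\zeta_i=y_i'/y_i,\quad\delta=\prod_j(l_j-u_j).
\]
For $f\in R$, the families $Yf$ and $Y\zeta_if$ lie in $\T$. Both have trace
$\sum_c(-1)^{|c|}f(c)/\prod_j l_j$. This is $1$ for $f=\delta$, because $\delta$ is
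supported at $c=\emptyset$. It is $0$ for $f\in R_D$, because a monomial of degree
at most $D$ omits some $u_j$.

Since $u_j^2=l_ju_j$, the ring $R/\mm R$ is a quotient of
$\Q[u_1,\dots,u_{2D}]/(u_1^2,\dots,u_{2D}^2)$. In the latter ring, multiplication by
$\sum u_j$ maps degree $k$ onto degree $k+1$ for $k\ge D$, by hard Lefschetz for
$(\p^1)^{2D}$. So $R_{k+1}=vR_k+S_1R_k$ for $k\ge D$, and we may write
\begin{equation}\label{delta}
\delta=\sum_{k=0}^D\ \sum_{\deg\chi=D-k}v^k\chi f_{k,\chi},\qquad f_{k,\chi}\in R_D,
\end{equation}
where $\chi$ runs over monomials of $S$.

Let $x\in S_1$. By Definition~\ref{block}, there are rational numbers $\beta_i$ and
$\beta_i(x)$ such that for all $g\in\mathcal P$,
\[
\sum_i\beta_i\,g(a_i)=g(0),\qquad\sum_i\beta_i(x)\,g(a_i)=(\partial_xg)(0).
\]
Here $\partial_x$ is the derivative in the direction $x$. Put
$r_i=\beta_i(x)a_i-\beta_ix\in S_1$ and $\zeta=\sum_i\beta_i\zeta_i$. The derivative
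of $a\mapsto a\,g(a)$ at $0$ in the direction $x$ is $x\,g(0)$. Hence
\begin{equation}\label{moments}
\sum_ir_i\,g(a_i)=0\qquad\text{whenever }\deg g\le D .
\end{equation}
By linearity this also holds for $g$ with values in $S'\otimes_\Q S$.

For $0\le k\le D$, write $v^k-(-a)^k=(a+v)P_k(v,a)$, where $P_k$ is a polynomial of
degree less than $k$. Applying \eqref{moments} at each $c$ gives
\begin{equation}\label{trade}
\sum_ir_i\zeta_i\bigl(v^k-(-a_i)^k\bigr)=\sum_ir_i\,(a_i'+v')P_k(v,a_i)=0 .
\end{equation}
At $c=\emptyset$ we have $\zeta_i=a_i'/a_i$, and so there
\[
\sum_ir_i\zeta_i=\sum_i\beta_i(x)a_i'-x\zeta=x'-x\zeta .
\]
Multiply by $Y\delta$, which vanishes at all other $c$, and use \eqref{delta} and
\eqref{trade}:
\[
x'\cdot Y\delta=x\cdot Y\zeta\delta+
\sum_{i,k,\chi}r_i(-a_i)^k\chi\cdot Y\zeta_if_{k,\chi}.
\]
Take $T^1=Y\delta$ and $T^z=Y\zeta\delta$. Both have trace $1$, since
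$\sum\beta_i=1$. Each coefficient $r_i(-a_i)^k\chi$ lies in $S_{D+1}$, and each
$Y\zeta_if_{k,\chi}$ has weight one, degree $D+m$ and trace zero. Expanding the
coefficients in monomials, for $x=x_1,\dots,x_d$, defines the remaining elements
$T^{e_{i\mu}}$.
\end{proof}

From now on we take any $t$ blocks, so $n=t(2D+m)$. For a linear form $l$, let
$J_M(l)$ be the kernel of $M_t\otimes_\Q Z_{n-t}\to(M/lM)\otimes_\Q(Z/lZ)$. A tensor
$s\otimes g$ acts on $M$ by $s_0\mapsto g(s_0)s$.

\begin{lem}\label{tensors}
There are tensors $T_c\in M_t\otimes_\Q Z_{n-t}$, for $c\subseteq I$, which satisfy
\eqref{cong} with $J_M$ in place of $J$, and such that $\sum_c(-1)^{|c|}T_c/Q_c$
acts on $M$ as the identity.
\end{lem}

\begin{proof}
Write $T^w_b$ for the elements of Lemma~\ref{oneblock} in block $b$. A product with
one factor from each block lies in $\T$, and its trace is the product of the
traces. For $k\le t$, define an $S$-linear map $\phi:B_{(k)}\to\T$ on monomials in
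the variables $z,e_{i\mu}$ by
\[
\phi(w_1\cdots w_k)=\frac{(t-k)!}{t!}\sum_{h}\ \prod_{j=1}^kT^{w_j}_{h(j)}
\prod_{b\notin\operatorname{im}h}T^1_b ,
\]
where $h$ runs over the injections $\{1,\dots,k\}\to\{1,\dots,t\}$. The map $\phi$
preserves weight and raises degree by $n$. By Lemma~\ref{oneblock} we have
$\tr\circ\,\phi=\ev$, and $\phi(x_i'f)=x_i'\phi(f)$ when $f$ has weight less than $t$.

Since $M$ vanishes in negative degrees, $(M'\otimes_{S'}B)_{(t)}$ is the quotient of
$\bigoplus_{k=0}^tM'_{t-k}\otimes_\Q B_{(k)}$ by the relations
$x_i's\otimes f=s\otimes x_i'f$. So for each $c$, the rule
$s\otimes f\mapsto\phi(f)_c\cdot(s\otimes1)$ defines an $S$-linear map
\[
(M'\otimes_{S'}B)_{(t)}\longrightarrow(M'\otimes_\Q S)_{(t)}=M_t\otimes_\Q S .
\]
Its composite with $\gamma$ is an $S$-linear map $M\to M_t\otimes_\Q S$ of degree $n$,
that is, a tensor $T_c\in M_t\otimes_\Q Z_{n-t}$.

The module $Z/lZ$ embeds in $\Hom_S(M,S/lS)$. So a tensor lies in $J_M(l)$ as soon as
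the corresponding map takes values in $J(l)(M'\otimes_\Q S)$, and the required
congruences follow from \eqref{cong}. Since $\tr\circ\,\phi=\ev$, the alternating
sum acts as $\ev\circ\gamma=\mathrm{id}_M$.
\end{proof}

\begin{lem}\label{rounding}
There is a finite set $X$, with involutions $\pi_1,\dots,\pi_n$ and data
\[
c(\alpha)\subseteq I,\quad\sgn(\alpha)=\pm1,\quad s_\alpha\in M_t,\quad
g_\alpha\in Z_{n-t}\qquad(\alpha\in X),
\]
with the following properties. Write $\lambda_{\alpha,k}=\lambda_{c(\alpha),k}$.
\begin{enumerate}
\item If $\bar\alpha=\pi_j\alpha$ and $l=\lambda_{\alpha,j}$, then
$\sgn(\bar\alpha)=-\sgn(\alpha)$ and $\lambda_{\bar\alpha,j}=l$. Modulo $l$ we have
$s_{\bar\alpha}\equiv s_\alpha$, $g_{\bar\alpha}\equiv g_\alpha$, and
$\lambda_{\bar\alpha,k}\equiv\lambda_{\alpha,k}$ for all $k$.
\item The sum $\sum_\alpha\sgn(\alpha)\,s_\alpha\otimes g_\alpha/Q_{c(\alpha)}$ acts on
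$M$ as a positive integer $\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma$ be a lattice of full rank in $W=M_t\oplus Z_{n-t}$. For a linear form
$l$, put $W_l=lM_{t-1}\oplus lZ_{n-t-1}$, and let $\mathfrak a(l)$ be the kernel of
the map of group rings $\Q[\Gamma]\to\Q[\Gamma/(\Gamma\cap W_l)]$. Let $\mathcal N$
be the module of families $(\omega_c)$ in $\Q[\Gamma]$ which satisfy \eqref{cong} with
$\mathfrak a$ in place of $J$.

The map $[w]\mapsto\exp(w)$ identifies the completion of $\Q[\Gamma]$ at its
augmentation ideal with $\prod_k\operatorname{Sym}^kW$. The completion of
$\mathfrak a(l)$ is the ideal generated by $W_l$. This ideal contains
$J_M(l)\subseteq M_t\otimes_\Q Z_{n-t}\subseteq\operatorname{Sym}^2W$. Completion is
exact, so the family $(T_c)$ of Lemma~\ref{tensors} lies in the completion of
$\mathcal N$. Hence some $(\omega_c)\in\mathcal N$ agrees with $(T_c)$ up to terms of
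order three. Clear denominators by a positive integer $\kappa$, and view each
$\omega_c$ as a finitely supported integer function on $\Gamma$. Comparing the
components in $M_t\otimes_\Q Z_{n-t}$ gives
\[
\sum_{(s,g)\in\Gamma}\omega_c(s,g)\,s\otimes g=\kappa T_c .
\]

Let $X$ contain $|\omega_c(s,g)|$ copies of each triple $(c,s,g)$, with sign equal to
that of $(-1)^{|c|}\omega_c(s,g)$. Then (2) holds.

Fix $j$, and divide $X$ into classes as follows. For $j\notin I$, a class is
specified by $c$ and a coset of $W_{\lambda_{c,j}}$. For $j\in I$, it is specified by
the pair $\{c,c\triangle j\}$ and such a coset. The congruences defining
$\mathcal N$ say that the signs in each class add up to zero. Let $\pi_j$ pair off
the positive and negative elements of each class. Then (1) follows from
\eqref{toggle}.
\end{proof}

\begin{defn}\label{G}
Let $G$ be the graph on $X\times\{0,\dots,n\}$ with the following edges. For
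$1\le j<k\le n$, join $(\alpha,j)$ to $(\alpha,k)$ with label
$\lambda_{\alpha,k}-\lambda_{\alpha,j}$. For $1\le j\le n$, join $(\alpha,0)$ to
$(\pi_j\alpha,j)$ with label $\lambda_{\alpha,j}$.
\end{defn}

Thus $G$ is a covering of the complete graph on $\{0,\dots,n\}$. The retraction in
the next proof is a signed form of the localization sum used in \cite{bri} and
\cite{gz}.

\begin{prop}\label{summand}
Suppose that for each $c$, any three of $0,\lambda_{c,1},\dots,\lambda_{c,n}$ are
affinely independent. Then $Z(-t)$ is a direct summand of $C^0(G)$.
\end{prop}

\begin{proof}
Define $\iota:Z(-t)\to C^0(G)$ by $\iota(g)_{\alpha,j}=g(s_\alpha)$. This is a spline
by Lemma~\ref{rounding}(1). Put $\lambda_{\alpha,0}=0$ and
$Q_{\alpha,j}=\prod_{k\ne j}(\lambda_{\alpha,k}-\lambda_{\alpha,j})$, so that
$Q_{\alpha,0}=Q_{c(\alpha)}$. For $f\in C^0(G)$ let
\[
\rho(f)=\sum_{\alpha\in X}\sgn(\alpha)
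\Bigl(\frac{f_{\alpha,0}}{Q_{\alpha,0}}-\sum_{j=1}^n\frac{f_{\alpha,j}}{Q_{\alpha,j}}\Bigr)g_\alpha
\ \in\ Z\otimes_S\operatorname{Frac}(S).
\]

We claim that $\rho(f)$ has no pole along any hyperplane. Up to sign, $Q_{\alpha,j}$
is the product of the labels at $(\alpha,j)$, and these are pairwise linearly
independent. So the edges whose labels define a given hyperplane form a matching,
and only the ends of these edges contribute poles. Take one such edge, with label
$l$. By Lemma~\ref{rounding}(1), its two ends contribute
\[
\pm\Bigl(\frac{f_1g_1}{l\,U_1}-\frac{f_2g_2}{l\,U_2}\Bigr),\qquad
f_1\equiv f_2,\quad g_1\equiv g_2,\quad U_1\equiv U_2\not\equiv0\pmod l .
\]
For an edge at $(\alpha,0)$, the signs come out this way because $\pi_j$ reverses
$\sgn$. This expression has no pole along $l$, which proves the claim.

Since $Z$ is reflexive, $\rho$ is a map $C^0(G)\to Z(-t)$, and it preserves degree.
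By Lagrange interpolation, $\sum_{j=0}^n1/Q_{\alpha,j}=0$. Hence
Lemma~\ref{rounding}(2) gives
\[
\rho(\iota(g))=2\sum_\alpha\sgn(\alpha)\,g(s_\alpha)\,g_\alpha/Q_{c(\alpha)}=2\kappa g .
\qedhere
\]
\end{proof}

\section{Fans associated to coverings of complete graphs}\label{fans}

It remains to realize $G$ by convex cones. This is where we need $d\ge4$. Identify
$\Q^d$ with the space of polynomials $f(\xi)$ of degree at most $d$ with $f(0)=0$.
For $0\le j\le n$ define linear forms
\[
b_j(f)=f(j),\qquad h_j(f)=\frac{df}{d\xi}(j).
\]
Note that $b_0=0$. The $b_j$ are the vertices of a cyclic polytope, and the next
lemma refines the classical proof that any two of them span an edge \cite{g}.

\begin{lem}\label{realize}
Let $d\ge4$ and $n\ge2$, and fix a finite set of colors. There is $\eta>0$ with the
following property. Let $G$ be any finite covering of the complete graph on
$\{0,\dots,n\}$, with colored vertices, and call the image of a vertex its type.
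Suppose that the label $l_e$ of each edge between types $j<k$ is within $\eta$ of
$b_k-b_j$, and depends only on the types and colors of its ends.

Then there is a fan $\Lambda$, not necessarily hereditary, whose maximal cones have
dimension $d$ and correspond to the vertices of $G$. Two of them share a facet
spanning $\{l_e=0\}$ if they are joined by an edge $e$, and meet only at $0$
otherwise. All nonmaximal cones of $\Lambda$ are simplicial.
\end{lem}

\begin{proof}
Let $H\subseteq\Q^d$ be the affine hyperplane where the coefficient of $\xi^4$ is
$1$, and let $H_0\subseteq H$ be the three-dimensional affine space of monic
quartics. For $j\ne k$, the point
\[
p_{jk}=(\xi-j)^2(\xi-k)^2-j^2k^2\in H_0
\]
solves $b_k-b_j=h_j=h_k=0$. It is the only solution in $H_0$, because a polynomial of
degree at most three with two double roots is zero. For $i\ne j,k$ we have
$(b_i-b_j)(p_{jk})>0$.

Choose distinct small rational numbers $\theta_c$, one for each color. Given $G$,
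choose distinct rational numbers $\theta_\nu$, one for each vertex, with $\theta_\nu$
within $\eta$ of $\theta_c$ when $\nu$ has color $c$. For an edge $e=\nu\nu'$ with
ends of types $j$ and $k$, let $p_e\in H_0$ be the solution of
\[
l_e=0,\qquad h_j=\theta_\nu,\qquad h_k=\theta_{\nu'} .
\]
Let $l_{\nu,e}$ be whichever of $\pm l_e$ is close to $b_k-b_j$. If the $\theta_c$ and
$\eta$ are small enough, independently of $G$, then $p_e$ exists and is close to
$p_{jk}$. Hence
\begin{equation}\label{positive}
l_{\nu,e}(p_{e'})>0\qquad\text{for distinct edges }e,e'\text{ at }\nu .
\end{equation}
Let $\Pi_\nu$ be the convex hull of the points $p_e$ for the edges $e$ at $\nu$.

We claim that for small $\eta$, distinct nonadjacent vertices $\nu,\nu'$ have
$\Pi_\nu\cap\Pi_{\nu'}=\emptyset$. If both have type $j$, then $h_j$ takes different
constant values on the two sets. Suppose their types are $j\ne k$. Let $e$ be the edge
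from $\nu$ to type $k$, and $e'$ the edge from $\nu'$ to type $j$.

Case 1: the ends of $e$ and $e'$ have the same colors, type by type. Then
$l_{\nu,e}=-l_{\nu',e'}$. By \eqref{positive}, a common point of $\Pi_\nu$ and
$\Pi_{\nu'}$ must equal both $p_e$ and $p_{e'}$. But $h_j(p_e)\ne h_j(p_{e'})$, since
$\nu$ is not an end of $e'$.

Case 2: the colors differ. Form the limiting polygons by replacing each label by the
corresponding difference of the forms $b_i$, and each $\theta_\nu$ by $\theta_c$. They
lie on opposite sides of $\{b_k=b_j\}$, and each touches it at one point. The two
points have different values of $(h_j,h_k)$, so the limiting polygons are disjoint.
The possible limiting polygons form a finite set which does not depend on $G$. So
$\Pi_\nu$ and $\Pi_{\nu'}$ are disjoint once $\eta$ is small, uniformly in $G$.

Now replace each $p_e$ by a small rational $(d-2)$-simplex
$\tau_e\subseteq H\cap\{l_e=0\}$ near $p_e$. Let $\sigma_\nu$ be the cone spanned by the
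$\tau_e$ for the edges $e$ at $\nu$. For small enough simplices, nonadjacent cones meet
only at $0$. By \eqref{positive}, each $\sigma_\nu$ has dimension $d$, and adjacent
cones meet exactly in the cone over $\tau_e$, which is a facet of both. So these cones
and their faces form a fan. Finally, choose the vertices of the $\tau_e$ generically in
their hyperplanes. Each $\tau_e$ has $d-1$ vertices, and the hyperplanes at $\nu$ are
distinct. So any $d$ of the generators of $\sigma_\nu$ are linearly independent, and
its proper faces are simplicial.
\end{proof}

The modules $\Ext^i_S(Z,S)$ with $i\ge1$ have finite length. Choose $t_0$ so that they
all vanish in degrees $\ge t_0$.

\begin{lem}\label{complete}
The fan $\Lambda$ is a subfan of a complete fan $\Sigma$ whose cones outside $\Lambda$
are simplicial. If $t\ge t_0+d$, then every degree-preserving $S$-linear map
$Z(-t)\to C^0(\Lambda)$ lifts to $C^0(\Sigma)$.
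\end{lem}

\begin{proof}
Every finite rational fan is a subfan of a complete rational fan \cite{ei}. In such a
completion, star subdivide each cone not in $\Lambda$ at a ray through its relative
interior, in decreasing order of dimension. This leaves $\Lambda$ unchanged. Every
other cone of the resulting fan $\Sigma$ is spanned by a nonmaximal cone of $\Lambda$
and further rays independent of it, so it is simplicial.

Add the cones $\sigma\in\Sigma\setminus\Lambda$ one at a time, in increasing order of
dimension. A piecewise polynomial on the boundary of a simplicial cone extends to a
polynomial on the cone. So at each step the restriction map is onto, with kernel
$(S/I_\sigma)(-k)$, where $k=\dim\sigma$. The obstruction to lifting lies in
$\Ext^1_S(Z,S/I_\sigma)_{t-k}$. This group vanishes by the Koszul resolution of
$S/I_\sigma$, because $\Ext^{1+i}_S(Z,S)_{t-k-i}=0$ for $0\le i\le d-k$.
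\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $d=3$ is Example~\ref{nosummand}, so let $d\ge4$. Take $t\ge\max(1,t_0+d)$
so large that Lemma~\ref{determinacy} applies and $Z(-t)$ lives in positive degrees.
This fixes $n$ and $I$, before any block is chosen. Let $\eta$ be given by
Lemma~\ref{realize}, with the subsets of $I$ as colors.

The condition on $(a_1,\dots,a_m)$ in Definition~\ref{block} is Zariski open and
nonempty, and $\varepsilon$ may be arbitrarily small. So we can choose $t$ blocks with
every $\lambda_{c,j}$ within $\eta/2$ of $b_j$. Any three of the $b_j$ are affinely
independent, so we can also meet the hypothesis of Proposition~\ref{summand}. We obtain
a graph $G$ and maps $\iota$, $\rho$ with $\rho\iota=2\kappa$.

Give the vertex $(\alpha,j)$ the color $c(\alpha)$. Lemma~\ref{realize} gives a fan
$\Lambda$ with $C^0(\Lambda)\subseteq C^0(G)$, and equality holds in positive degrees.
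So $\iota$ takes values in $C^0(\Lambda)$. By Lemma~\ref{complete} it lifts to
$C^0(\Sigma)$ for a complete fan $\Sigma\supseteq\Lambda$. The composite
\[
Z(-t)\longrightarrow C^0(\Sigma)\longrightarrow C^0(\Lambda)
\stackrel{\rho}{\longrightarrow}Z(-t)
\]
is multiplication by $2\kappa$, so $Z(-t)$ is a direct summand of $C^0(\Sigma)$.

All nonmaximal cones of $\Sigma$ are simplicial. By Lemma~\ref{strands},
$H_i(\CC)=0$ for $2\le i\le d-2$, and $H_1(\CC)=\Q$ is Cohen--Macaulay of
codimension $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primary}]
First let $c=d$, and let $Z$ be a second syzygy module of $L$. Then $Z$ has depth at
least two, its sheaf is a vector bundle, and $H^2_\mm(Z)=L$. By Theorem~\ref{main} and
\eqref{BR}, there is a fan for which $L(-t)$ is a direct summand of
$H^2_\mm(C^0(\Sigma))=H^0_\mm(N_1)$. For $c<d$, construct this fan in $\Q^c$ and
multiply it by an orthant, which replaces $N_1$ by $N_1\otimes_{S_P^0}S$. In both cases
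$N_1/H_{d-1}(\CC)$ embeds in $\CC_{d-2}$, which has no $P$-torsion. Hence
$H^0_P(N_1)=H^0_P(H_{d-1}(\CC))$.
\end{proof}

The construction gives no control over the complementary summand, and it does not show
that $X_\Sigma$ is projective.

\begin{que}
In Theorem~\ref{main}, can the complementary summand be taken to be free? Can
$X_\Sigma$ be taken to be projective?
\end{que}

\end{document}
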